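# A short proof of the Escolano–Peralta–Villena theorems on Jordan–Banach algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escolano, Peralta and Villena proved a general Lie–Trotter formula in unital complex Jordan–Banach algebras. They used it to show that a spectral-valued function preserving the products $U_xy$ agrees with a character on the principal component of the invertible elements. On a JB\*-algebra, they showed that a continuous such function is a character. We give short, elementary proofs of all three results. We do not assume the Gleason–Kahane–Żelazko theorem, the Kowalski–Słodkowski lemma or Loos's theorem, and the results on functionals no longer depend on the Lie–Trotter formula.

## 1. Introduction

Throughout, $A$ is a unital complex Jordan–Banach algebra, and scalars are identified with multiples of the unit. Put
$$U_{x,z}\,y=(x\circ y)\circ z+(z\circ y)\circ x-(x\circ z)\circ y,\qquad U_x=U_{x,x}.$$
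An element $u$ is *invertible*, with inverse $v$, if $u\circ v=1$ and $u^2\circ v=u$. We write $\sigma(x)$ for the corresponding spectrum. The *principal component* is the connected component of $1$ in the set of invertible elements. A *character* is a nonzero complex-linear functional $\psi$ with $\psi(x\circ y)=\psi(x)\psi(y)$.

The following are the main results of [8] (Theorem 2.1, Corollary 2.2, and Theorems 3.9 and 4.3 in the arXiv version).

**Theorem 1.** *Let $g$ map a disc about $0$ in $\mathbb C$ into $A$. Suppose that $g(0)=1$ and that $g$ is complex differentiable at $0$. If $\lambda_n\to0$ and $\lambda_n\mu_n\to\lambda$ in $\mathbb C$, then $g(\lambda_n)^{\mu_n}=\exp(\mu_n\log g(\lambda_n))$ is defined for large $n$, and*
$$g(\lambda_n)^{\mu_n}\to e^{\lambda g'(0)}.$$
*In particular, for all $a,b,c\in A$,*
$$\big(U_{e^{a/n},e^{c/n}}e^{b/n}\big)^n\to e^{a+b+c},\qquad \big(U_{e^{a/n}}e^{b/n}\big)^n\to e^{2a+b},\qquad \big(e^{a/n}\circ e^{b/n}\big)^n\to e^{a+b}.$$

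In [8], $g$ is assumed holomorphic on the whole disc.

**Theorem 2.** *Let $f:A\to\mathbb C$ be any function such that*
$$f(U_xy)=f(x)^2f(y)\quad\text{and}\quad f(x)\in\sigma(x)\qquad(x,y\in A).$$

*(a) There is a unique continuous character $\psi$ that agrees with $f$ on the principal component.*

*(b) If $A$ is a JB\*-algebra and $f$ is continuous, then $f=\psi$ on all of $A$.*

### Previous work

For associative algebras, (a) is due to Maouche [14], and the C\*-algebra version of (b) is due to Brits, Mabrouk and Touré [4]. Bayati and Sady [3] treat Banach function algebras. Error estimates and formulae with more factors, complementing Theorem 1, appear in [6, 7].

The only proof of Theorem 2 that I know of is the one in [8]. Besides Theorem 1, it relies on three quoted results:

- the lemma of Kowalski and Słodkowski [12] that real-linear spectral-valued functionals are complex-linear;
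- the Gleason–Kahane–Żelazko theorem, whose proofs are surveyed in [1];
- Loos's theorem [13] that the principal component consists of the elements $U_{e^{a_1}}\cdots U_{e^{a_n}}1$.

### What is new

The contribution is the proof, which makes the following replacements.

| Task | In [8] | Here |
|---|---|---|
| Theorem 1 | Fréchet derivative of the Jordan holomorphic functional calculus | One power-series estimate |
| Additivity of $\psi$ | Lie–Trotter formula and propagation of continuity | A first-order expansion at $1$ |
| $\psi$ is a character | Kowalski–Słodkowski lemma and Gleason–Kahane–Żelazko theorem | Liouville's theorem, twice |
| Principal component | Loos's theorem | $f/\psi$ is locally constant |
| JB\*-algebras | A lemma on resolvent sets, then five successive cases | One truncation, with no cases |

Section 5 shows that the same proof gives (a) and (b) for Jordan-multiplicative functions, for which [8] obtains agreement with a character only on exponentials.

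Several ingredients are known. The proof of Theorem 1 adapts the classical logarithmic proof for matrices [9, Theorem 2.10]. The definition of $\psi$ is the one in [8], and rotating by unimodular scalars goes back to [12]. The argument of Step 3 is a scalar version of one used for linear maps in [2, Section 2], where it is credited to Aznay and Chabbabi. Step 4 is an open-orbit argument in the spirit of [13]. Localisation by positive elements also occurs in [3, 4, 8]. I have not seen the Liouville argument of Step 2 or the truncation argument of Section 4.2 elsewhere.

## 2. Facts used

We use Liouville's theorem, the inverse function theorem, and the fact that every continuous homomorphism $\mathbb R\to\mathbb C\setminus\{0\}$ is $t\mapsto e^{ct}$ for a unique $c\in\mathbb C$. From Jordan theory we need only three textbook facts, all of the kind that [8] also takes as background.

**(F1)** The closed subalgebra $A_x$ generated by $1$ and $x$ is commutative and associative [10, Lemma 2.4.5].

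Hence $U_yz=y^2\circ z$ for $y,z\in A_x$, and elements invertible in $A_x$ are invertible in $A$. The usual power series show that $e^{sx}\circ e^{tx}=e^{(s+t)x}$, that $x-\lambda$ is invertible in $A_x$ if $|\lambda|>\|x\|$, and that $1+x=e^{\log(1+x)}$ if $\|x\|<1$.

**(F2)** The set of invertible elements is open. If $u$ has inverse $v$, then $U_uv=u$, $U_u(v^2)=1$, and $u\circ(v\circ k)=v\circ(u\circ k)$ for all $k\in A$. See [5, §4.1] and [11, Chapter I].

**(F3)** If $a$ is a self-adjoint element of a unital JB\*-algebra, then $A_a$ is isometrically isomorphic to $C(K)$ for a compact set $K\subset\mathbb R$, with $a$ corresponding to the identity function. See [10, §3.2].

## 3. Proof of Theorem 1

For $\|h\|\le\frac12$, the logarithmic series gives
$$\|\log(1+h)-h\|\le\sum_{k\ge2}\frac{\|h\|^k}{k}\le\|h\|^2 .$$
Write $g(\lambda_n)=1+\lambda_nd_n$ with $d_n\to g'(0)$, taking $d_n=g'(0)$ if $\lambda_n=0$. For large $n$ the logarithm is defined, and
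$$\mu_n\log g(\lambda_n)=\mu_n\lambda_nd_n+O(|\mu_n\lambda_n^2|)\longrightarrow\lambda g'(0).$$
The exponential is continuous, since its series converges uniformly on bounded sets. This proves the first assertion.

Now take $\lambda_n=1/n$, $\mu_n=n$ and
$$g(\zeta)=U_{e^{\zeta a},e^{\zeta c}}e^{\zeta b}=1+\zeta(a+b+c)+O(|\zeta|^2).$$
This gives the first formula. The other two are the cases $c=a$ and $c=0$. ∎

## 4. Proof of Theorem 2

Since $f(x)-\lambda\in\sigma(x-\lambda)$, we have
$$|f(x)-\lambda|\le\|x-\lambda\|\qquad(x\in A,\ \lambda\in\mathbb C).\tag{1}$$
In particular $f(1)=1$, and so $f(x^2)=f(U_x1)=f(x)^2$.

### 4.1. Part (a)

**Step 1: a real-linear spectral-valued functional.** Fix $x\in A$. Applying $f$ to $e^{(s+t)x}=U_{e^{sx/2}}e^{tx}$ gives $f(e^{(s+t)x})=f(e^{sx})f(e^{tx})$. So $t\mapsto f(e^{tx})$ is a homomorphism $\mathbb R\to\mathbb C\setminus\{0\}$. By (1) it is continuous at $0$, hence everywhere. Thus there is a unique number $\psi(x)$ with
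$$f(e^{tx})=e^{t\psi(x)}\qquad(t\in\mathbb R).\tag{2}$$
Uniqueness gives $\psi(sx)=s\psi(x)$ for real $s$.

From $U_{1+k}z=z+2k\circ z+U_kz$ we get, as $t\to0$,
$$U_{e^{tx/2}}U_{e^{ty/2}}\,e^{-t(x+y)}=1+O(t^2).$$
Apply $f$ and use (1) and (2). The result is
$$e^{t(\psi(x)+\psi(y)-\psi(x+y))}=1+O(t^2),$$
so $\psi(x+y)=\psi(x)+\psi(y)$.

By (2), the elements $(e^{tx}-e^{t\psi(x)})/t$ are not invertible. By (F2), neither is their limit $x-\psi(x)$ as $t\to0$. Therefore $\psi(x)\in\sigma(x)$. In particular, $\psi$ is bounded, fixes the scalars, and does not vanish on invertible elements.

**Step 2: $\psi$ is complex-linear.** Write $\psi=\alpha+\overline\beta$, where
$$\alpha(x)=\tfrac12\big(\psi(x)-i\psi(ix)\big),\qquad \overline{\beta(x)}=\tfrac12\big(\psi(x)+i\psi(ix)\big).$$
Both $\alpha$ and $\beta$ are bounded and complex-linear, with $\alpha(1)=1$ and $\beta(1)=0$. If $u$ is invertible and $|\omega|=1$, then
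$$\omega^2\alpha(u)+\overline{\beta(u)}=\omega\,\psi(\omega u)\ne0 .$$
As $\omega$ is arbitrary, $|\alpha(u)|\ne|\beta(u)|$.

So the continuous function $z\mapsto|\alpha(e^{zx})|-|\beta(e^{zx})|$ has no zeros in $\mathbb C$. It equals $1$ at $z=0$, so it is positive everywhere. Hence $\beta(e^{zx})/\alpha(e^{zx})$ is a bounded entire function vanishing at $0$. By Liouville's theorem, $\beta(e^{zx})=0$ for all $z$. Differentiating at $0$ gives $\beta(x)=0$. Thus $\psi=\alpha$.

**Step 3: $\psi$ is a character and equals $f$ on exponentials.** The entire function $F(z)=\psi(e^{zx})$ has no zeros. If $|\lambda|>\|x\|$, then $(x-\lambda)\circ e^{zx}$ is invertible by (F1), so
$$F'(z)-\lambda F(z)=\psi\big((x-\lambda)\circ e^{zx}\big)\ne0 .$$
This says that $|F'/F|\le\|x\|$ on $\mathbb C$. By Liouville's theorem, $F'/F$ is the constant $\psi(x)$, and therefore
$$\psi(e^{zx})=e^{z\psi(x)}.$$
Comparing coefficients of $z^2$ gives $\psi(x^2)=\psi(x)^2$. By polarisation, $\psi$ is a character. Taking $z=1$ and using (2), we also obtain
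$$f(e^x)=\psi(e^x)\qquad(x\in A).\tag{3}$$
In particular, $f=\psi$ on the ball $\|y-1\|<1$.

**Step 4: $f/\psi$ is locally constant on the invertible elements.** Let $u$ have inverse $v$. Since $U_u(v^2)=1$, we have $f(u)^2f(v)^2=1$, so $f(v)\neq0$. For all $w$ in some neighbourhood $W$ of $u$ we have $\|U_w(v^2)-1\|<1$, and (3) gives
$$f(w)^2f(v)^2=\psi(w)^2\psi(v)^2.$$
Dividing by $f(v)$, we get
$$f(U_wv)=\frac{\psi(v)}{f(v)}\,\psi(U_wv)\qquad(w\in W).\tag{4}$$
By (F2), the continuous quadratic map $w\mapsto U_wv$ fixes $u$, and its derivative at $u$ is
$$k\longmapsto 2\big[(u\circ v)\circ k+(k\circ v)\circ u-(u\circ k)\circ v\big]=2k .$$
By the inverse function theorem, $\{U_wv:w\in W\}$ contains a neighbourhood of $u$. So (4) shows that $f/\psi$ is constant near $u$.

Since $f(1)=\psi(1)=1$, it follows that $f=\psi$ on the principal component. That component contains a ball, and a linear functional is determined by its values on a ball. So $\psi$ is unique. ∎

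### 4.2. Part (b)

The idea is that a self-adjoint summand can be replaced by an almost scalar one without changing the value of $f$.

Let $a$ be self-adjoint and let $\varepsilon>0$. Identify $A_a$ with $C(K)$ as in (F3). On this algebra, the character $\psi$ is evaluation at the point $s=\psi(a)\in K$. Define $a',h\in A_a$ by
$$a'=\max\big(s-\varepsilon,\ \min(a,\,s+\varepsilon)\big),\qquad h=\max\big(\varepsilon-|a-s|,\ 0\big).$$
Then $\|a'-\psi(a)\|\le\varepsilon$. Also $a'=a$ wherever $h\ne0$, so $U_ha'=U_ha$.

For $\delta>0$, the function $h+\delta$ is strictly positive and hence an exponential. By (3), $f(h+\delta)=\psi(h+\delta)=\varepsilon+\delta$. Continuity of $f$ gives $f(h)=\varepsilon$. As $U_h$ is linear, for all $y\in A$ and $\lambda\in\mathbb C$ we have
$$\varepsilon^2f(y+\lambda a)=f\big(U_h(y+\lambda a)\big)=f\big(U_h(y+\lambda a')\big)=\varepsilon^2f(y+\lambda a').\tag{5}$$

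Now write an arbitrary $x\in A$ as $a+ib$ with $a,b$ self-adjoint. Applying (5) first to $a$ and then to $b$ gives
$$f(x)=f(a'+ib)=f(a'+ib').$$
By (1),
$$|f(x)-\psi(x)|\le\|a'+ib'-\psi(a)-i\psi(b)\|\le2\varepsilon .$$
Since $\varepsilon$ was arbitrary, $f(x)=\psi(x)$. ∎

## 5. Jordan-multiplicative functions

Suppose that $f$ is spectral-valued and preserves the Jordan product instead of the products $U_xy$. Theorem 3.7 of [8] shows that $f$ agrees with a character on exponentials. Our proof gives more.

**Proposition 3.** *Conclusions (a) and (b) of Theorem 2 also hold under the hypotheses $f(x\circ y)=f(x)f(y)$ and $f(x)\in\sigma(x)$ for all $x,y\in A$.*

*Proof.* In Step 1, the homomorphism property is immediate, and additivity follows by applying $f$ to $(e^{tx}\circ e^{ty})\circ e^{-t(x+y)}=1+O(t^2)$. The rest of Steps 1–3 is unchanged.

In Step 4, $f(u)f(v)=1$, so $f(v)\ne0$. For $w$ near $u$ we have $\|w\circ v-1\|<1$, and (3) gives $f(w)f(v)=\psi(w)\psi(v)$. Hence $f/\psi$ is constant near $u$.

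In Section 4.2, $h\circ a'=h\circ a$. So (5) holds with $U_h$ replaced by multiplication by $h$ and $\varepsilon^2$ replaced by $\varepsilon$. The remainder is unchanged. ∎
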